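\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\zb}{{\bar z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Willmore embeddings of compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent0em

\section{Introduction}

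Every compact Riemann surface $M$ can be conformally embedded in
3--space \cite{garsia}. It is natural to ask for realizations of $M$
which are also Willmore surfaces, that is, critical points of the
energy $W=\int_M|H|^2dA$. Minimizing within a conformal class
\cite{ks} gives surfaces which are critical only under the conformal
constraint. Bryant \cite{bryant4} showed that $M$ always has a
superminimal, and hence Willmore, conformal immersion into $S^4$, and
Lamm and Sch\"atzle \cite{ls} found infinitely many conformal Willmore
immersions of every torus into $\R^4$. In positive genus none of these
surfaces is embedded.

This leaves the question of Willmore \emph{embeddings} of a given
Riemann surface, and in particular whether they exist in 5--space,
where a generic smooth surface is embedded. Open Riemann surfaces have
conformal minimal embeddings into $\R^5$ \cite{afl}. For compact ones
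the lowest dimension known to us is six: $M$ embeds as a null--torsion
holomorphic curve in $S^6$ \cite{bryant6}, \cite{rowland}.

We show that such embeddings exist in 5--space, and in great abundance:
\emph{for $n\ge5$, every continuous map from a compact Riemann surface
to $\R^n$ is a uniform limit of conformal Willmore embeddings.} Thus
Whitney's approximation theorem for compact oriented surfaces remains
true if one prescribes the conformal structure and imposes the Willmore
equation. The bound on $n$ is optimal. It follows that every $M$ has
conformal Willmore embeddings into $\R^5$ of arbitrarily large energy.
In $\R^4$ this already fails for the sphere.

Our surfaces are adjoint transforms \cite{ma} of isotropic minimal
surfaces. This class occurs in the classification of Willmore spheres
in $S^5$ by Ma, Wang and Wang \cite{mww}, who constructed immersed
examples of genus zero. Such a surface is given by an isotropic
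meromorphic curve in $\C^n$ and a section of a line bundle. We give
conditions under which a general section yields an embedding.

In even dimensions any curve in a maximal isotropic subspace is
isotropic, and these curves suffice. The difficulty lies in odd
dimensions, where one has to solve the differential equations of
isotropy without letting a tangent line of the curve go to infinity. We
do this by writing the curve as an envelope of a null curve in a
hyperplane. The result is a formula without integrals in which
translations act on the free data by addition. We then pull back one
rational solution by a map $M\to\CP^1$ of large degree, and let the
translation vary along $M$. The Willmore surface obtained in this way
consists of many small copies of one Willmore sphere, placed along the
given map much like the corrugations of Nash \cite{nash}. The required
estimates use the rescaling method of Donaldson \cite{donaldson} and a
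theorem of Auroux \cite{auroux}. They are collected in the last section.

\section{Willmore surfaces from isotropic curves}
\label{sec:willmore}

The pedal of a surface consists of the feet of the perpendiculars from
a fixed point to its tangent planes. Pedals of isotropic minimal
surfaces are studied in \cite{dv} and \cite{mww}. They are special
adjoint transforms, and all adjoint transforms of such a surface are
described in \cite[Sec.~6]{mww}. We first put this construction into a
global form, and then examine when it gives embeddings.

Throughout, $M$ is a compact connected Riemann surface of genus
$\gamma$. We extend the inner product of $\R^n$ to a complex bilinear
form on $\C^n$ and write $|v|^2=\ip{v}{\bar v}$. A prime denotes the
derivative in a local holomorphic coordinate. A nonconstant meromorphic
curve $X:M\to\C^n$ has a Gauss map $[X']:M\to\CP^{n-1}$. Let $L$ be the
pullback of the hyperplane bundle, so that the Gauss map is given by a
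nowhere vanishing $\xi\in H^0(L)\otimes\C^n$.

\begin{definition}
The curve $X$ is \emph{isotropic} if $\ip{X'}{X'}=\ip{X''}{X''}=0$. It
has \emph{finite tangents} if its moment $\mu=X\wedge\xi$ has no poles.
\end{definition}

Let $X$ have both properties. Where the component $\xi_j$ does not
vanish, $X-(X_j/\xi_j)\xi$ is holomorphic and is determined by $\xi$
and $\mu$. Thus the tangent lines $\ell_p=X(p)+\C\xi(p)$ extend across
the poles of $X$, and they depend continuously on $(\xi,\mu)$. The same
holds for the affine tangent planes
\[
\Pi_p=2\Re\ell_p\subset\R^n
\]
of the minimal surface $x=X+\bar X$. For $u\in L_p$ let $\Psi(u)$ be
the unique point $y\in\Pi_p$ with $\ip{y}{\xi(p)}=u$. This defines a
real analytic, semialgebraic map
\[
\Psi:L\to\R^n
\]
which takes each fiber $L_p$ bijectively onto $\Pi_p$. For every
$q\in\R^n$ we have
\begin{equation}
\label{eq:distance}
|\Psi(u)-q|^2=\dist(q,\Pi_p)^2+2\,\frac{|u-\ip{q}{\xi(p)}|^2}{|\xi(p)|^2}\,.
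\end{equation}

Locally, the next theorem is a case of Ma's theorem on adjoint
transforms \cite{ma}, \cite{mww}. We give a direct proof because its
formulas are needed afterwards.

\begin{theorem}
\label{t:willmore}
Let $X$ be an isotropic curve with finite tangents and nonconstant
Gauss map, and let $h\in H^0(L)$. Then $y=\Psi\circ h:M\to\R^n$ is
weakly conformal. If $y$ is an immersion, it is Willmore and
$W(y)=4\pi\deg L$.
\end{theorem}
\begin{proof}
In a local coordinate $z$ and a holomorphic frame of $L$ we put
$\lambda=\log|\xi|^2$ and $\kappa=\lambda_{z\zb}$. Let $\Sigma\subset M$
be the finite set consisting of the poles of $X$ and the zeros of $X'$
and $\kappa$. By continuity it suffices to work on $M\setminus\Sigma$.
The vectors
\[
e_1=e^{-\lambda}\bar\xi\,,\qquad
e_2=(\bar e_1)_z=e^{-\lambda}(\xi'-\lambda_z\xi)
\]
span an isotropic plane $P$. They satisfy $\ip{e_1}{\bar e_2}=0$,
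$|e_1|^2=e^{-\lambda}$, $|e_2|^2=\kappa e^{-\lambda}$ and
\begin{equation}
\label{eq:frame}
(e_1)_z=-\lambda_ze_1\,,\qquad (e_1)_\zb=\bar e_2\,,\qquad
(e_2)_\zb=-\kappa\bar e_1-\lambda_\zb e_2\,.
\end{equation}
By definition,
\[
y=x+be_1+\bar b\bar e_1\,,\qquad b=h-\ip{x}{\xi}\,.
\]
If $X'=\vartheta\xi$, then $b_\zb=-\bar\vartheta e^\lambda$. Hence
$(\bar b)_z\bar e_1=-X'$, and $\beta=b_z-\lambda_zb$ satisfies
$\beta_\zb=-\kappa b$. With \eqref{eq:frame} we obtain
\begin{equation}
\label{eq:yz}
y_z=\beta e_1+\bar be_2\,,\qquad
y_{z\zb}=2\Re(\bar\beta e_2-\kappa be_1)\,.
\end{equation}
Since $y_z\in P$, the map $y$ is weakly conformal, with
\begin{equation}
\label{eq:metric}
\omega:=|y_z|^2=e^{-\lambda}(|\beta|^2+\kappa|b|^2)\,.
\end{equation}

Now let $y$ be an immersion. Its mean curvature vector is
\[
H=y_{z\zb}/\omega=H^++\overline{H^+}\,,\qquad
H^+=(\bar\beta e_2-\kappa be_1)/\omega\,.
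\]
The vector $H^+\in P$ is normal to $y$, and
\begin{equation}
\label{eq:wedge}
y_z\wedge H^+=e^\lambda\,e_1\wedge e_2\,.
\end{equation}
We claim that $(H^+)_\zb$ is tangential. By \eqref{eq:frame} it lies in
$P\oplus\bar P$. Differentiate \eqref{eq:wedge} with respect to $\zb$
and take the component in $\Lambda^2P$. The right hand side contributes
zero, and the $P$--part of $y_{z\zb}$ is $\omega H^+$. Therefore the
$P$--part of $(H^+)_\zb$ is a multiple of $y_z$. Its $\bar P$--part is
a multiple of $y_\zb$, because $\ip{(H^+)_\zb}{H^+}=0$. This proves the
claim, so that $\nabla_\zb H^+=0$ for the normal connection $\nabla$.

Let $H_0=y_{zz}^\perp/\omega$. The vector $y_{zz}$ lies in the span of
$e_1$, $e_2$ and $(e_2)_z$, which is orthogonal to $P$ for the bilinear
form. Thus $\ip{H^+}{H_0}=0$, and the Ricci equation gives
\[
\nabla_\zb\nabla_zH=\nabla_\zb\nabla_zH^+
=\omega\big(\ip{H^+}{H_0}\bar H_0-\ip{H^+}{\bar H_0}H_0\big)
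=-\omega\ip{H}{\bar H_0}H_0\,.
\]
It follows that
\[
\Re\big(\nabla_\zb\nabla_zH+\omega\ip{H}{H_0}\bar H_0\big)=0\,,
\]
which is the Willmore equation \cite{weiner} in a conformal coordinate.
Finally, $|H|^2=2\kappa/\omega$, so that
$|H|^2dA=2i\,\partial\dbar\lambda$ has integral $4\pi\deg L$.
\end{proof}

Varying $h$ moves the point $y(p)$ only within the plane $\Pi_p$. The
usual general position argument therefore does not apply, and we have
to control the double points of $\Psi$ itself.

\begin{theorem}
\label{t:embedding}
Let $X$ be an isotropic curve with finite tangents. Assume that
\begin{enumerate}
\item[(i)] the Gauss map is birational onto its image $\Gamma$;
\item[(ii)] $\Gamma$ is different from its complex conjugate $\bar\Gamma$;
\item[(iii)] the real and imaginary parts of the values of $\xi$ span a
  subspace of $\R^n$ of dimension at least $5$;
\item[(iv)] $\deg L\ge2\gamma+1$.
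\end{enumerate}
Then $\Psi\circ h$ is an embedding for almost all $h\in H^0(L)$.
\end{theorem}
\begin{proof}
We use the dimension theory of semialgebraic sets \cite{bcr}. All
dimensions are real.

We first show that $\Psi$ has finite fibers. Over $M\setminus\Sigma$ we
regard $b=u-\ip{x}{\xi}$ as a local function on $L$. A tangent vector
of $L$ is either vertical or tangent to a local holomorphic section.
Hence, by \eqref{eq:metric}, $\Psi$ is an immersion where $b\ne0$. Its
restriction to the surface $\{b=0\}$ is the immersion $x$. An infinite
fiber of $\Psi$ would contain a regular arc, and we could take this arc
over $M\setminus\Sigma$ since $\Psi$ is injective on each $L_p$. The
arc would lie in $\{b=0\}$, which is impossible.

Next we show that
\[
\Dd=\{(u,u')\in L\times L\mid u\ne u',\ \Psi(u)=\Psi(u')\}
\]
has dimension at most $3$. The projection $\Dd\to L$ has finite fibers.
If $\dim\Dd>3$, there is thus a smooth map $\chi$ on an open set
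$\Omega\subset L$ with $(u,\chi(u))\in\Dd$. We may assume that $\Psi$
is an immersion on $\Omega$. Then $\chi$ is a local diffeomorphism, and
we may assume that $\Omega$ and $\chi(\Omega)$ lie over
$M\setminus\Sigma$. By \eqref{eq:yz}, the image of $d\Psi$ at an
immersed point of $L_p$ is the $4$--space
\[
O_p=\Re\big(\C\xi(p)+\C\xi'(p)\big)\,.
\]
The map $p\mapsto O_p$ is an immersion wherever
$\xi''\notin O_p\otimes\C$, and its derivative vanishes elsewhere. It
is real analytic, and nonconstant by (iii). So it is an immersion on an
open dense set, and after shrinking $\Omega$ it is injective on the
projection of $\chi(\Omega)$ to $M$.

If $u\in L_p$ and $\chi(u)\in L_q$, then $O_p=O_q$, and so $q$ depends
only on $p$. Consequently $\Pi_p=\Pi_q$, while $q\ne p$. This gives
infinitely many pairs $p\ne q$ for which $[\xi(q)]$ equals $[\xi(p)]$
or $[\bar\xi(p)]$, contrary to (i) and (ii).

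By (iv) the values of $h$ at two distinct points can be prescribed. The
triples $(p,q,h)$ with $p\ne q$ and $(h(p),h(q))\in\Dd$ therefore form
a set of dimension at most $3+\dim H^0(L)-4$. Thus $y=\Psi\circ h$ is
injective for almost all $h$.

The $1$--jet of $h$ at a point can be prescribed as well. For
$p\notin\Sigma$ the equation $dy_p=0$ means $b=\beta=0$, a condition of
codimension $4$ on $h$. At the finitely many $p\in\Sigma$ it implies
$h'(p)=\ip{\Psi(h(p))}{\xi'(p)}$, a condition of codimension $2$. Thus
$y$ is an immersion for almost all $h$.
\end{proof}

\begin{rem}
\label{r:rotation}
For $n\ge5$, condition (ii) can always be achieved by applying to $X$
an element $B\in\SO(n,\C)$ arbitrarily close to the identity. Otherwise
$B\Gamma=\bar B\bar\Gamma$ for all $B$ near the identity. Taking
$B=\exp(iS)$ with $S$ real and skew, we find that $\exp(2iS)$ preserves
$\Gamma$. The stabilizer of $\Gamma$ is a complex subgroup, so it would
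be all of $\SO(n,\C)$. But this group is transitive on the quadric of
null lines, which has complex dimension $n-2>1$.
\end{rem}

\section{Envelopes of null curves and approximation}
\label{sec:approximation}

The tangent lines of a curve meet a hyperplane in a new curve, its
\emph{tangent curve}, and the original curve is an \emph{envelope} of
the new one. Envelopes are used in \cite{lp} to lift Willmore spheres
to higher dimensional quaternionic projective spaces. We apply the same
construction to a null curve in a degenerate hyperplane of $\C^5$. In
this case the isotropic envelope can be found by differentiation alone.

We write $\C^5=\C\oplus\C^3\oplus\C$, with the quadratic form
$(A,Z,C)\mapsto Z\cdot Z-2AC$ and the real points $(A,Z,-\bar A)$,
$Z\in\R^3$. The hyperplane $U=\{A=0\}$ satisfies $\Re U=\R^5$.

Let $g$ be a nonconstant meromorphic function on a Riemann surface, and
put
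\[
D=\frac{d}{dg}\,,\qquad
\nu=\Big(\frac{1-g^2}{2},\,\frac{i(1+g^2)}{2},\,g\Big)\,.
\]
The classical formula of Weierstrass assigns to a meromorphic function
$f$ the null curve
\[
Z(f)=-(D^2f)\,\nu+(Df)\,D\nu-f\,D^2\nu
\]
in $\C^3$. It is characterized by $Z(f)\cdot D^j\nu=D^jf$ for
$j=0,1,2$, and it satisfies
\[
DZ(f)=-(D^3f)\,\nu\,,\qquad Z(f)\cdot Z(f)=(Df)^2-2fD^2f\,.
\]
For any further meromorphic function $c$, the curve $Y=(0,Z(f),c)$ in
$U$ is null. Provided the denominators do not vanish identically, we
define
\begin{equation}
\label{eq:envelope}
\begin{gathered}
k=-\frac{Dc}{D^3f}\,,\qquad V=Z(k)\,,\qquad
\zeta=\big(1,V,\tfrac12V\cdot V\big)\,,\\
A=-\frac{D^3f}{D^3k}\,,\qquad X=Y+A\zeta\,.
\end{gathered}
\end{equation}
Then $DY=-(D^3f)(0,\nu,k)$ and $D\zeta=-(D^3k)(0,\nu,k)$, so that
\begin{equation}
\label{eq:dX}
dX=\zeta\,dA\,.
\end{equation}
The vectors $\zeta$ and $(0,\nu,k)$ span an isotropic plane. Hence $X$
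is an isotropic curve with Gauss map $[\zeta]$ whenever $A$ is
nonconstant. For $a=(0,a_1,a_2)\in U$ we put
\[
\tau(a)=(a_1\cdot\nu,\;a_2)\,.
\]
Adding $\tau(a)$ to the data $s=(f,c)$ leaves $D^3f$ and $k$ unchanged
and replaces $X$ by $X+a$.

We now fix a rational function $g$ of degree $15$ on $\CP^1$ with only
simple critical points. Let $R$ be its ramification divisor, and regard
$dg$ as a section $\rho$ of $\Oo(R)=\Oo(28)$. We take the data
$s=(f,c)$ in
\[
E=g^*\Oo(2)\oplus\Oo(3R)=\Oo(30)\oplus\Oo(84)\,.
\]
Thus the poles of $f$ are bounded by twice the polar divisor of $g$,
and those of $c$ by $3R$. As a section of $g^*\Oo(2)\otimes\C^3$, the
vector $\nu$ has no zeros, and a M\"obius transformation of $g$ changes
it by an element of $\SO(3,\C)$. The construction is equivariant under
such changes, so in local computations we may assume that $g$ is
finite. The expressions
\[
F=\rho^5D^3f\,,\qquad Q=F^4\rho^5D^3k\,,\qquad
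\xi=\rho^3F^4\zeta\,,\qquad\mu=X\wedge\xi
\]
are sections of $\Oo(80)$, $\Oo(400)$, $\Oo(404)\otimes\C^5$ and
$\Oo(404)\otimes\Lambda^2\C^5$, and $A=-F^5/Q$.

By a \emph{differential polynomial} we mean an expression which, in
local coordinates and holomorphic frames, is a polynomial in $s$ and
its derivatives with holomorphic coefficients. The next lemma shows
that the poles of $Y$ along $R$ do not send tangent lines to infinity.

\begin{lemma}
\label{l:model}
The expressions $F$, $Q$, $\xi$, $\mu$ and $QX$ are differential
polynomials of order at most $6$. Moreover, there is $s_0\in H^0(E)$
whose values $F_0$, $Q_0$, $\xi_0$ have the following properties: $Q_0$
has only simple zeros, $F_0^5$ and $Q_0$ are linearly independent, and
$\xi_0$ has no zeros and satisfies condition {\rm(iii)} of
Theorem~\ref{t:embedding}.
\end{lemma}
\begin{proof}
In a local coordinate $t$ we have $\rho=g'$ and $c=\sigma/\rho^3$ with
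$\sigma$ holomorphic. Put
\[
\Ff=\rho^5D^3=\rho^2\partial_t^3-3\rho\rho'\partial_t^2
+(3\rho'^2-\rho\rho'')\partial_t\,,\qquad G=3\rho'\sigma-\rho\sigma'\,.
\]
Then $F=\Ff f$, $k=G/F$ and $Q=F^4\Ff k$, and
\begin{equation}
\label{eq:V}
\begin{split}
\rho^3V&=-(\rho k''-\rho'k')\,\nu+\rho^2k'\,D\nu-\rho^3k\,D^2\nu\,,\\
\rho^3\,V\cdot V&=\rho k'^2-2k(\rho k''-\rho'k')\,.
\end{split}
\end{equation}
Since $F^{j+1}k^{(j)}$ is a differential polynomial of order $j+3$, the
first assertion holds for $F$, $Q$ and $\xi$. It also holds for
\[
\rho^3\mu=\rho^3Y\wedge\xi\quad\text{and}\quad
\rho^3QX=Q\rho^3Y-F\xi\,.
\]
We have to show that these two are divisible by $\rho^3$.

At a zero of $\rho$ choose $t$ with $g=g(0)+t^2$, so that
$\Ff t^j=4j(j-2)(j-4)t^{j-1}$. Consider germs $s$ for which
$f=\sum f_jt^j$ has $f_1\ne0$, and for which the then holomorphic
function $k=\sum k_jt^j$ has $k_1\ne0$. Their jets at $t=0$ form a
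dense set. We have
\[
\Ff f=12(f_1-f_3t^2)+O(t^4)\,,\qquad \Ff k=12(k_1-k_3t^2)+O(t^4)\,.
\]
The exact form $dc=-k\,\Ff f\,dt/(16t^4)$ has no residue, which means
that $k_3f_1=k_1f_3$. Therefore
\[
A=-\Ff f/\Ff k=-f_1/k_1+O(t^4)\,.
\]
As $\zeta$ has a pole of order at most $3$, equation \eqref{eq:dX}
shows that $X$ is holomorphic at $t=0$, and hence so are $\mu$ and
$QX$. If one of the two differential polynomials were not divisible by
$t^3$, a germ with general jet would produce a pole. This proves the
first assertion.

At each point some coefficient of $\Ff$ is nonzero. The linear system
$\{\Ff f\mid f\in H^0(\Oo(30))\}$ therefore has no base points. By
Bertini's theorem we can choose $f$ so that $F$ has $80$ simple zeros,
none of them on $R$. With $f$ fixed, $Q$ is linear in $\sigma$. This
linear system has no base points either:
\begin{itemize}
\item where $\rho F\ne0$, the coefficient of $\sigma''''$ in $Q$ is
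  $-\rho^3F^3$;
\item at a zero of $F$ we have $Q=-6\rho^2F'^3G$;
\item at a zero of $\rho$ we have $Q=3\rho'^2F^4k'$, which is nonzero
  for $\sigma=t+O(t^2)$.
\end{itemize}
We choose $c$ so that $Q$ has simple zeros, none of which is a zero of
$\rho F$. In particular, $F^5$ and $Q$ are independent.

The first component of $\xi$ is $\rho^3F^4$. By \eqref{eq:V}, at a zero
of $\rho$ its middle component is $F^4\rho'k'\nu\ne0$, and at a zero of
$F$ we have $\xi=(0,0,-\frac32\rho F'^2G^2)\ne0$. So $\xi$ has no
zeros. Finally, let a real vector $(\alpha,v,-\bar\alpha)$ be
orthogonal to all values of $\xi$. Evaluation at a zero of $F$ gives
$\alpha=0$. Then $v\cdot V=0$, and differentiation gives
$(v\cdot\nu)D^3k=0$. Since $Q\not\equiv0$, we conclude that $v=0$.
\end{proof}

We now let the translation $a$ depend on the point of $M$. The data
$s_0+\tau(a)$ are then no longer holomorphic. But after pullback by a
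suitable map $M\to\CP^1$ of large degree they are close to holomorphic
data.

\begin{theorem}
\label{t:main}
Let $M$ be a compact Riemann surface and $n\ge5$. Every continuous map
$y_0:M\to\R^n$ is a uniform limit of conformal Willmore embeddings
$M\to\R^n$.
\end{theorem}
\begin{proof}
We begin with $n=5$. Let $\mu_0$ be the moment and $\Pi^0_t$ the
tangent planes of the rational curve given by $s_0$, and put
\[
C_0=\max_{t\in\CP^1}\dist(0,\Pi^0_t)\,.
\]
Fix $\delta>0$ and a continuous map $a:M\to U$ with
$a+\bar a=y_0/\delta$. We apply Lemma~\ref{l:approximation} below, with
$r=7$, to the map
\[
p\longmapsto\big(s_0+\tau(a(p)),\ \ip{y_0(p)/\delta}{\xi_0}\big)
\in H^0\big(E\oplus\Oo(404)\big)\,.
\]
All the degrees involved exceed $4r=28$. For large $N$ we obtain a map
$\varphi:M\to\CP^1$ of degree $N$ and holomorphic sections $s$ of
$\varphi^*E$ and $h$ of $\varphi^*\Oo(404)$.

Insert $g\circ\varphi$ and $s$ into \eqref{eq:envelope}. At the regular
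points of $\varphi$ we can use $t\circ\varphi$ as a coordinate, and
$F$, $Q$, $\xi$, $\mu$ are given by the differential polynomials of
Lemma~\ref{l:model}. These are uniformly continuous on compact sets of
jets. Hence, uniformly as $N\to\infty$,
\begin{equation}
\label{eq:close}
\begin{gathered}
F=F_0\circ\varphi+o(1)\,,\qquad Q=Q_0\circ\varphi+o(1)\,,\qquad
\xi=\xi_0\circ\varphi+o(1)\,,\\
\mu=\mu_0\circ\varphi+a\wedge(\xi_0\circ\varphi)+o(1)\,,\qquad
h=\ip{y_0/\delta}{\xi}+o(1)\,.
\end{gathered}
\end{equation}
Being bounded, these sections extend holomorphically to the critical
points of $\varphi$, and \eqref{eq:close} holds on all of $M$.

For large $N$ it follows that $\xi$ has no zeros. Since $\varphi$ is
onto, it also follows that $\xi$ satisfies (iii) and that $F^5$ and $Q$
are independent. Therefore $X$ is a well defined, nonconstant isotropic
curve with finite tangents, and $L=\varphi^*\Oo(404)$ satisfies (iv).
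By \eqref{eq:close} the plane $\Pi_p$ is uniformly close to
$y_0(p)/\delta+\Pi^0_{\varphi(p)}$. Thus \eqref{eq:distance} gives
\begin{equation}
\label{eq:estimate}
\max_M|\Psi\circ h-y_0/\delta|<C_0+1\,.
\end{equation}

Let $R_\varphi$ be the ramification divisor of $\varphi$. We fix $N$ so
large that, in addition, the bundle $\varphi^*\Oo(84)(-14R_\varphi)$,
which has degree $56N-28(\gamma-1)$, has sections with arbitrary
$1$--jets at any two points. By the last part of
Lemma~\ref{l:approximation}, all the properties above persist when we
add a small section of this bundle to $c$.

We use this freedom to achieve (i). The function field of $\Gamma$
contains the components of $V$ and the ratios of their differentials.
It therefore contains $g\circ\varphi$ and $k=V\cdot\nu$. Choose an
unramified fiber of $g\circ\varphi$ over a finite value on which $F$
does not vanish. After a small general change of $c$, the function
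$k=-Dc/D^3f$ takes distinct values on this fiber. Then $g\circ\varphi$
and $k$ generate the function field of $M$, which is (i).

By Remark~\ref{r:rotation}, a small complex rotation of $X$ achieves
(ii), and it preserves the other conditions and \eqref{eq:estimate}.
After a small change of $h$, Theorems~\ref{t:willmore} and
\ref{t:embedding} show that $\delta\,\Psi\circ h$ is a conformal
Willmore embedding. Its distance from $y_0$ is less than
$(C_0+1)\delta$. Since $C_0$ does not depend on $\delta$, this proves
the case $n=5$.

For $n>5$ we write $\R^n=\R^5\oplus\R^{2m}$ if $n$ is odd, and
$\R^n=\R^{2m}$ if $n$ is even. Let $I\subset\C^{2m}$ be a maximal
isotropic subspace, so that $\Re I=\R^{2m}$. We add to the data a
section $w$ of $\Oo(400)\otimes I$ and consider
\[
\tilde X=X+w/Q\,.
\]
For even $n$ we omit $s$ and put $X=0$ and $Q=Q_0$. In both cases
$\tilde X$ satisfies the equations of isotropy. With $T=QX+w$, its
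Gauss map and moment are given by
\[
\tilde\xi=QT'-Q'T\,,\qquad\tilde\mu=T\wedge T'\,.
\]
By Lemma~\ref{l:model} these are differential polynomials of order at
most $7$, with components in $\Oo(798)$. When $Q=Q_0$, adding $aQ_0$ to
$w$ translates $\tilde X$ by $a\in I$. So we again have translations
whose real parts fill $\R^n$.

Since $Q_0$ has simple zeros, the linear system of the scalar sections
$Q_0w_j'-Q_0'w_j$ has no base points. If $n$ is odd, the $\C^5$--part
of $\tilde\xi$ for $s=s_0$ is a nonzero meromorphic multiple of
$\xi_0$. If $n$ is even, then $m\ge3$ and we can make three components
of $\tilde\xi$ linearly independent. In either case, for a general
choice $w_0$ of $w$, the section $\tilde\xi$ has no zeros and satisfies
(iii).

The argument for $n=5$ now applies to $\tilde X$, with $\Oo(798)$ in
place of $\Oo(404)$. Only (i) needs a comment. For odd $n$ it follows
from the birationality of the Gauss map of $X$, arranged as before. For
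even $n$ the function $\tilde\xi_1/\tilde\xi_2$ on $M$ is nonconstant.
Adding to $w_3$ a small general section of
$\varphi^*\Oo(400)(-14R_\varphi)$, we make $\tilde\xi_3/\tilde\xi_2$
injective on one of its general fibers.
\end{proof}

For $n=5$ the embedding just constructed has energy $4\pi\cdot404N$,
where $N$ is any sufficiently large integer. This gives

\begin{cor}
\label{c:energy}
Every compact Riemann surface has conformal Willmore embeddings into
$\R^5$ of arbitrarily large energy. In particular, it has infinitely
many which are pairwise not M\"obius equivalent.
\end{cor}

A continuous map $M\to S^n$, $n\ge5$, can be approximated by maps which
omit a point, and the Willmore equation is conformally invariant. Hence
we also obtain

\begin{cor}
For $n\ge5$ the conformal Willmore embeddings of $M$ into $S^n$ are
dense in $C^0(M,S^n)$.
\end{cor}

\begin{rem}
The dimension cannot be lowered in Theorem~\ref{t:main}: in $\R^3$ and
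$\R^4$ a transverse self--intersection of a surface persists under
uniformly small perturbations. Nor can it be lowered in
Corollary~\ref{c:energy}. A Willmore sphere in $S^4$ comes from a
minimal surface with planar ends or is a twistor projection
\cite{ejiri}, \cite{montiel}. If it is embedded, then in the first case
there is only one end. In the second case the normal Euler number
vanishes, so that $W=4\pi$ by \cite{friedrich}. Either way the sphere
is round. We do not know whether every compact Riemann surface has at
least one conformal Willmore embedding into $\R^4$.
\end{rem}

\section{Technical lemmas}

It remains to prove the approximation lemma used for
Theorem~\ref{t:main}. We fix a Hermitian holomorphic line bundle
$\mathcal L$ of degree $1$ on $M$ with positive curvature, and denote
the canonical bundle by $K$. As in \cite{donaldson}, all norms and
distances refer to the conformal metric whose area form is the
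curvature form of $\mathcal L^N$. About any $p\in M$ there are a
rescaled holomorphic coordinate $z$ and a holomorphic frame of
$\mathcal L^N$ such that, as $N\to\infty$, the metric tends to $|dz|^2$
and the squared norm of the frame tends to $e^{-|z|^2/2}$. The
convergence is smooth on bounded sets and uniform in $p$. Constants
below are independent of $N$.

The first lemma is a sup norm estimate obtained from the maximum
principle, a method due to Berndtsson \cite{berndtsson}.

\begin{lemma}
\label{l:dbar}
Fix integers $j\ge1$ and $l$. For large $N$, every smooth
$(0,1)$--form $\alpha$ with values in $\mathcal L^{jN}K^l$ can be
written as $\alpha=\dbar v$ with $\sup|v|\le C\sup|\alpha|$.
\end{lemma}
\begin{proof}
On such forms the Weitzenb\"ock formula reads
\[
2\,\dbar\dbar^*=\nabla^*\nabla+j+O(1/N)\,,
\]
where the error term has order zero. For large $N$ we can therefore
solve $\dbar\dbar^*\beta=\alpha$. At a maximum of $|\beta|$ the real
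part of the Hermitian product of $\nabla^*\nabla\beta$ with $\beta$ is
nonnegative. This gives $\sup|\beta|\le4\sup|\alpha|$. The interior
$L^p$--estimates on unit discs, with $p>2$, then bound $\nabla\beta$ by
$C\sup|\alpha|$. We take $v=\dbar^*\beta$.
\end{proof}

\begin{lemma}
\label{l:pencil}
There are constants $C$ and $0<\eta<1$ and, for large $N$, pairs
$\psi=(\psi_0,\psi_1)$ of holomorphic sections of $\mathcal L^N$ with
\[
C^{-1}\le|\psi|\le C
\]
whose Wronskian
$J=\psi_0\nabla\psi_1-\psi_1\nabla\psi_0\in H^0(\mathcal L^{2N}K)$ has
the following property: for every $p\in M$ there is $\varrho\in[1,2]$
such that $|J|\ge\eta$ on the annulus
$\{\varrho\le\dist(\cdot,p)\le\varrho+\eta\}$.
\end{lemma}
\begin{proof}
We use the transversality theorem of Auroux \cite{auroux} for the
bundle $\C^2\otimes\mathcal L^N$. It provides constants
$C,\varepsilon>0$ and, for large $N$, smooth sections $\psi$ with
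$|\psi|\le C$ and $|\dbar\psi|\le CN^{-1/2}$, such that $\nabla\psi$ is
surjective wherever $|\psi|<\varepsilon$. On a surface $\nabla\psi$
cannot be surjective, so $|\psi|\ge\varepsilon$ everywhere. By
Lemma~\ref{l:dbar}, a correction of size $O(N^{-1/2})$ makes $\psi$
holomorphic.

Suppose that no $\eta$ works, and take a sequence of counterexamples
with $\eta\to0$ and $N\to\infty$. In the rescaled coordinates about the
points $p$, a subsequence of the $\psi$ converges to an entire map
$\psi_\infty:\C\to\C^2$ for which $\log|\psi_\infty|-|z|^2/4$ is
bounded. If the Wronskian of $\psi_\infty$ vanished identically, then
$\log|\psi_\infty|$ would be harmonic, contrary to the mean value
property. Thus this Wronskian has no zero on some circle $|z|=\varrho$
with $1<\varrho<2$. This contradicts the choice of the sequence.
\end{proof}

Let $\varphi=[\psi_0:\psi_1]:M\to\CP^1$. This map has degree $N$, and
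its ramification divisor $R_\varphi$ is the divisor of $J$. The
isomorphism $\varphi^*\Oo(1)=\mathcal L^N$ changes norms only by
bounded factors. Near a regular point $p$ of $\varphi$, a holomorphic
section of $\varphi^*E$ comes from a local section of $E$ on $\CP^1$.
We call the $r$--jet of the latter at $\varphi(p)$ its
\emph{$r$--jet at $p$}.

\begin{lemma}
\label{l:approximation}
Let $E=\bigoplus_i\Oo(d_i)$ with all $d_i>4r$, and let $p\mapsto s_p$
be a continuous map $M\to H^0(\CP^1,E)$. For large $N$ there is a
section $\hat s\in H^0(\varphi^*E)$ whose $r$--jet at $p$ differs from
that of $s_p$ at $\varphi(p)$ by $o(1)$, uniformly over the regular
points $p$ of $\varphi$.

Moreover, for fixed $N$, every holomorphic section of
$\varphi^*E(-2rR_\varphi)$, regarded as a section of $\varphi^*E$, has
bounded $r$--jets.
\end{lemma}
\begin{proof}
It suffices to treat $E=\Oo(d)$, whose sections we regard as
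homogeneous polynomials. We first make $s_p$ locally constant near the
critical points of $\varphi$. Choose a maximal $1$--separated set of
points $p_j\in M$, with radii $\varrho_j$ as in Lemma~\ref{l:pencil}.
Let $\chi_j\ge0$ be a cutoff function with $|d\chi_j|\le2/\eta$ which
equals $1$ within distance $\varrho_j$ of $p_j$ and vanishes beyond
distance $\varrho_j+\eta$. The supports have bounded overlap, and
$\sum\chi_j\ge1$. Put
\[
\tilde s=\frac{\sum_j\chi_js_{p_j}}{\sum_j\chi_j}:M\to H^0(\Oo(d))\,.
\]
The oscillation of $p\mapsto s_p$ on discs of fixed radius tends to
zero as $N\to\infty$. Hence $\tilde s_p-s_p$ and $d\tilde s$ tend to
zero uniformly. By construction, $d\tilde s=0$ wherever $|J|<\eta$.
Therefore
\[
\alpha=J^{-2r}(\dbar\tilde s)(\psi)
\]
is a smooth $(0,1)$--form with values in
$\mathcal L^{(d-4r)N}K^{-2r}$, and it tends to zero uniformly.
Lemma~\ref{l:dbar} gives $v=o(1)$ with $\dbar v=\alpha$, and
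\[
\hat s=\tilde s(\psi)-J^{2r}v
\]
is holomorphic.

To estimate its jets, fix a regular point $p$. By the Cauchy estimates
all derivatives of $\psi$ are bounded. So $\varphi$ maps a disc of
fixed radius about $p$ into a fixed compact part of one of the two
standard charts of $\CP^1$. On this disc we write $t=\varphi(z)$ and
use the standard frame of $\Oo(d)$. Then $J/\varphi'$ is holomorphic
and bounded above and below. The holomorphic function
$u=\hat s-\tilde s_p(\psi)$ is $o(1)$ on the disc. We have to show that
its first $r$ derivatives with respect to $t$ are $o(1)$ at $p$.

If $|J(p)|\ge\eta/2$, then $|\varphi'(p)|$ is bounded below, and this
follows from the Cauchy estimates. Otherwise $|J|<\eta$ on a smaller
disc of fixed radius. There $\tilde s$ is constant, and so
$u=\varphi'^{\,2r}u_0$ with $u_0$ holomorphic and $o(1)$. Now
\begin{equation}
\label{eq:chain}
\frac{d}{dt}\big(\varphi'^{\,l}u_0\big)
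=\varphi'^{\,l-2}\big(l\varphi''u_0+\varphi'u_0'\big)\,.
\end{equation}
Applying this $r$ times produces no negative power of $\varphi'$, so
the Cauchy estimates again give the claim. The last assertion of the
lemma also follows from \eqref{eq:chain}.
\end{proof}

\end{document}
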